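\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Atypicality in positive characteristic]{The geometric Kac--Wakimoto conjecture in positive characteristic}
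\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Duflo--Serganova associated variety of every simple restricted module of $\gl(m|n)$ and $\osp(\ell|2n)$ in characteristic $p$, for $p$ above an explicit quadratic bound in the rank. It consists of the self-commuting odd elements whose rank is at most the atypicality of the module. This is the modular version of the geometric form of a conjecture of Kac and Wakimoto, and it computes the cohomological support varieties of these modules. The proof uses no character formula. It rests on a central element which detects weights modulo $p^2$ and on a parity property of contravariant forms.
\end{abstract}

\maketitle

\section{Introduction}

The atypicality $r$ of a simple module over a basic classical Lie superalgebra is the largest number of independent, mutually orthogonal isotropic roots that are orthogonal to its shifted highest weight. In 1994, Kac and Wakimoto \cite{KW} made two predictions about how this number is visible in a finite dimensional module. The first was a Weyl type character formula for the modules whose $r$ atypical roots can be chosen simple. It was proven for $\gl(m|n)$ by Chmutov, Hoyt and Reif \cite{CHR}, and for other types by Cheng and Kwon \cite{CK} and by Gorelik and Kac \cite{GK}. The second prediction covers all simple modules: the superdimension is nonzero exactly when $r$ is as large as possible.

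In 2005, Duflo and Serganova \cite{DS} gave the second prediction a geometric form, which accounts for every value of $r$. An odd element $x$ with $[x,x]=0$ is a differential on any module $L$, with homology $L_x$. Over $\mathbb C$, a finite dimensional simple module of atypicality $r$ satisfies $L_x\neq0$ if and only if $x$ has rank at most $r$. This was shown for $\gl(m|n)$ in \cite{DS}. Serganova \cite{Se} treated the orthosymplectic case and proved the superdimension conjecture; see also \cite{Ku,GHSS}. For the modules considered in \cite{CHR} the nonvanishing is immediate, since a highest weight vector survives in homology. For the others, the proofs use a detailed knowledge of blocks and translation functors.

In characteristic $p$, Drupieski and Kujawa \cite{DK} proved that the set of $x$ with $L_x\neq0$ is the cohomological support variety of $L$, and they asked for its computation when $L$ is simple. The functor $L\mapsto L_x$ has also been studied in this setting by Zubkov \cite{Z}. The difficulty is that the simple modules are at least as complicated as those of the even part. For those, Lusztig's character formula can fail for primes that are exponentially large in the rank \cite{Wi}. The corresponding computation for reductive groups by Drupieski, Nakano and Parshall \cite{DNP} assumes that formula.

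We answer the question for $\gl(m|n)$, and for $\osp(\ell|2n)$ with $\ell\in\{2m,2m+1\}$, under a quadratic bound on $p$. Set
\[
p_0=\lfloor (m+n)^2/4\rfloor\quad\text{for }\gl(m|n),\qquad p_0=(m+n)(m+n+2)\quad\text{for }\osp(\ell|2n).
\]

\begin{thm}\label{thm:main}
Let $\g$ be $\gl(m|n)$ or $\osp(\ell|2n)$ over an algebraically closed field of odd characteristic $p>p_0$. Let $L$ be a simple restricted $\g$-module whose atypicality modulo $p$ is $r$. Then for every odd $x\in\g$ with $[x,x]=0$,
\[
L_x\neq0\quad\Longleftrightarrow\quad \rk x\le r .
\]
\end{thm}

The same holds for the simple modules of the supergroups $GL(m|n)$ and $SOSp(\ell|2n)$ (Corollary \ref{cor:group}). It follows that the atypicality determines the rate of growth of $\Ext^\bullet_{U(\g)}(L,L)$ (Corollary \ref{cor:ext}).

The implication ``$\Rightarrow$'' follows from central characters, as in \cite{DS}, and holds for every odd $p$. The converse takes three steps. First we lift a quadratic element of the $p$-center to characteristic zero and divide by $p$. The result is a central element $c$ of the restricted enveloping algebra, whose first order variation involves the Fermat quotient and so separates weights modulo $p^2$. Next we pass from $L$ to a complex $M$ of modules over a Levi subalgebra $\gl(1|1)^r+\h$, keeping track of the fact that $c$ acts on $L$ by a scalar. This information turns $M$ into a family of differentials, and the separation of weights shows that the contravariant form of $L$ induces a nondegenerate form on the family. Finally, if $L_x=0$ then the generic differential is exact, and its image is a Lagrangian subspace. This forces a certain weight multiplicity to be even, while the highest weight of $L$ shows that it is odd.

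Several of the tools are classical. Division by $p$ is modeled on Hayashi's construction \cite{Ha}. The action of the center on nilpotent homology goes back to Casselman and Osborne \cite{CO}, and the use of a null-homotopy of a central element to Eisenbud \cite{Ei}. The separation of weights imitates localization in equivariant cohomology \cite{GKM}, and the parity argument is a version of Springer's theorem on quadratic forms \cite{Sp}.

We do not know whether the bound on $p$ is necessary, and we do not treat the exceptional superalgebras. The original statement about superdimensions is false for $p=3$ (Example \ref{ex:sdim}), and we leave it open for large $p$.

\section{Preliminaries}

\subsection{The Lie superalgebras}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>2$, and $\OO$ is its ring of Witt vectors. We write $\Z_{(p)}\subset\OO$ for the rational numbers with denominator prime to $p$. Let $\g$ be $\gl(m|n)$ or $\osp(\ell|2n)$, let $V$ be its natural module, and put $N=m+n$. Let $G_0$ be $GL_m\times GL_n$ or $SO_\ell\times Sp_{2n}$. We use the usual matrix realizations, with antidiagonal Gram matrices in the orthosymplectic case. They are defined over $\OO$, and $\h$ is the diagonal subalgebra.

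The lattice $\Lambda$ has a basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$, which is orthogonal with $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$. This form is induced by the invariant form $\str(xy)$ on $\gl$ and $\frac12\str(xy)$ on $\osp$. We fix a positive system $\Delta^+$ in the set of roots $\Delta=\Delta_{\bar0}\cup\Delta_{\bar1}$, the standard one for $\gl(m|n)$, and denote its Weyl vector by $\rho$. An \emph{isotropic set} is a linearly independent set of mutually orthogonal isotropic roots. Its elements have the form $\pm\varepsilon_i\pm\delta_j$, and no basis vector occurs in two of them.

Let $J$ act by $\sqrt{-1}$ on $V_{\bar0}$ and by $1$ on $V_{\bar1}$. The map $\sigma(x)=Jx^tJ^{-1}$ preserves $\g$, fixes $\h$, and exchanges $\g_\alpha$ with $\g_{-\alpha}$. It extends to an involution of $U(\g)$ with $\sigma(ab)=\sigma(b)\sigma(a)$, with no signs.

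\subsection{Restricted modules and atypicality}

Let $U_0(\g)$ be the restricted enveloping algebra; see \cite{WZ}. For $\lambda\in\Lambda$, the baby Verma module of highest weight $\lambda$ is $\Lambda$-graded, and so is its simple quotient $L(\lambda)$. Up to parity, every simple restricted module is some $L(\lambda)$. We take the parity of a vector of weight $\mu$ to be that of the sum of the $\delta$-coefficients of $\mu$. The weights of $L(\lambda)$ lie in
\begin{equation}\label{eq:weights}
\lambda-\sum_{\alpha\in\Delta^+_{\bar0}}[0,p-1]\,\alpha-\sum_{\beta\in\Delta^+_{\bar1}}[0,1]\,\beta .
\end{equation}
For a finite dimensional graded module $M$, let $M^\vee$ be the dual space, with the same weights and with the action twisted by $\sigma$. The contravariant form is a symmetric isomorphism $L(\lambda)\cong L(\lambda)^\vee$.

The \emph{atypicality} of $\lambda$, or of $L(\lambda)$, is the largest size of an isotropic set $S$ with $(\lambda+\rho,\beta)\equiv0 \pmod p$ for all $\beta\in S$.

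\subsection{Associated varieties}

Let $\X=\{x\in\g_{\bar1}\mid[x,x]=0\}$. For a finite dimensional module $M$ and $x\in\X$, put $M_x=\ker x/\im x$. The \emph{associated variety} of $M$ is the closed set $\X_M=\{x\in\X\mid M_x\ne0\}$. If $L$ is simple and restricted then $\X_L$ is $G_0$-stable, because the connected group $G_0$ fixes each of the finitely many isomorphism classes of simple $U_0(\g)$-modules.

The \emph{rank} $\rk x$ is the rank of $x$ on $V$ for $\gl$, and half of it for $\osp$. Let $\X_r=\{x\in\X\mid \rk x\le r\}$.

\begin{lem}\label{lem:orbits}
Let $S$ be an isotropic set with $r$ elements. Every element of $\X_r$ is $G_0$-conjugate to a sum $\sum_{\beta\in S'}x_\beta$, where $S'\subset S$ and each $x_\beta$ is a nonzero element of $\g_\beta$ or of $\g_{-\beta}$.
\end{lem}

\begin{proof}
For $\gl$, an orbit in $\X$ is determined by the ranks of the two maps between $V_{\bar0}$ and $V_{\bar1}$. For $\osp$, an element of $\X$ is a tensor in $V_{\bar0}\otimes V_{\bar1}$ whose two images are isotropic subspaces. By Witt's theorem, those of a given rank form one orbit of $O_\ell\times Sp_{2n}$. If this orbit splits under $G_0$, replacing one $\beta$ by $-\beta$ exchanges the two parts.
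\end{proof}

\subsection{Gelfand invariants}

Let $\Omega\in\g\otimes\g$ be the Casimir tensor, and let $D$ be the superdimension of $V$. Letting the second factor of $\Omega$ act on $V$, define a series in $u^{-1}$ by
\[
Z(u)=\begin{cases}
1+\str_V\bigl(u-\frac{D-1}2-\Omega\bigr)^{-1}&\text{for }\gl,\\[2pt]
1+\frac{2u+1}{2u}\,\str_V\bigl(u-\frac D2+1-\Omega\bigr)^{-1}&\text{for }\osp.
\end{cases}
\]
Its coefficients are central and $G_0$-invariant elements of $U(\g_\OO)$. For a weight $\lambda$, put $A_i=(\lambda+\rho,\varepsilon_i)$ and $B_j=(\lambda+\rho,\delta_j)$, and let
\[
P_\lambda(u)=\frac{\prod_i(u-A_i)}{\prod_j(u-B_j)}\quad\text{for }\gl,\qquad
P_\lambda(u)=u^{\ell-2m}\,\frac{\prod_i(u^2-A_i^2)}{\prod_j(u^2-B_j^2)}\quad\text{for }\osp.
\]
The following is the Perelomov--Popov formula for superalgebras; see \cite{Bi} and \cite[Appendix]{KY}. It is a polynomial identity in $\lambda$, so it holds over $\OO$ and over $\kk$.

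\begin{prop}\label{prop:PP}
The series $Z(u)$ acts on a highest weight module of highest weight $\lambda$ by $P_\lambda(u+1)/P_\lambda(u)$.
\end{prop}

As usual, the same formula holds for any other positive system, with its own Weyl vector.

For $\lambda\in\Lambda$, the atypicality is the number of factors $u-B_j$, respectively $u^2-B_j^2$, which cancel modulo $p$ against factors $u-A_i$, respectively $u^2-A_i^2$. Moreover, $P_\lambda\in\F_p(u)$ is determined by $D$ and $P_\lambda(u+1)/P_\lambda(u)$. Indeed, the quotient of two candidates has a divisor of degree zero which is supported on $\F_p$ and invariant under translation, so this divisor is zero.

\begin{prop}\label{prop:upper}
For every odd $p$, if $\lambda$ has atypicality $r$ then $\X_{L(\lambda)}\subset\X_r$.
\end{prop}

\begin{proof}
Let $x\in\X_{L(\lambda)}$ have rank $s$. We may assume that $x$ is a sum of root vectors as in Lemma \ref{lem:orbits}. Then $\g_x$ is $\gl(m-s|n-s)$ or $\osp(\ell-2s|2n-2s)$, and its natural module $V_x$ has superdimension $D$. The functor $M\mapsto M_x$ is symmetric monoidal, so it respects action maps, Casimir tensors and partial supertraces. Hence the series $Z(u)$ of $\g_x$ acts on $L(\lambda)_x$ by $P_\lambda(u+1)/P_\lambda(u)$. This module has a highest weight vector, whose weight $\mu$ has coordinates in $\F_p$. Therefore $P_\lambda=P_\mu$, and at least $s$ factors cancel in $P_\lambda$.
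\end{proof}

\section{A central element which detects weights modulo $p^2$}

Until the end of Section \ref{sec:parity}, we fix $L=L(\lambda)$ of atypicality $r\ge1$ and an isotropic set $S=\{\beta_1,\dots,\beta_r\}\subset\Delta^+$ with $(\lambda+\rho,\beta_i)\equiv0\pmod p$.

\subsection{A Levi subalgebra}

Write $\beta_i=\varepsilon_i'-\delta_i'$, where $\varepsilon_i'$ and $\delta_i'$ are basis vectors up to sign. For $\gl$ no signs occur. We call a basis vector \emph{unpaired} if it does not occur in $S$. Choose a generic real linear function $\zeta$ on $\Lambda$ which vanishes on $S$. It gives a decomposition $\g=\n^-\oplus\lv\oplus\n$, where the roots of $\n$ are those with $\zeta>0$, and
\[
\lv=\h\oplus\bigoplus_{i=1}^r(\kk e_i\oplus\kk f_i),\qquad e_i\in\g_{\beta_i},\quad f_i=\sigma(e_i).
\]
We scale $e_i$, over $\OO$, so that $[e_i,f_i]$ acts on the weight $\mu$ by $(\mu,\beta_i)$. Let $\rho'$ be the Weyl vector of the positive system $\Delta(\n)\cup S$. The $\beta_i$ are simple in this system, so $(\rho',\beta_i)=0$. Put
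\[
a_i(\mu)=(\mu+\rho',\varepsilon_i'),\qquad b_i(\mu)=(\mu+\rho',\delta_i').
\]
Then $a_i(\mu)-b_i(\mu)=(\mu,\beta_i)$. Subtracting $\beta_i$ from $\mu$ lowers $a_i$ and $b_i$ by one and fixes the other coordinates. We call $\mu$ \emph{matched} if $(\mu,\beta_i)\equiv0\pmod p$ for all $i$.

\subsection{Lifting the $p$-center}

Let $\xi(u)=u^p-u$, and fix $\kappa\in\OO$ whose reduction does not lie in $\F_p$.

\begin{lem}\label{lem:lift}
There are a polynomial $\theta(u)=\xi(u)^2+p\,\theta_1(u)+p\kappa u^2$, with $\theta_1\in\Z_{(p)}[u]$, and a central $G_0$-invariant element $C\in U(\g_\OO)$ which acts on highest weight modules by $\sum_i\theta(A_i)-\sum_j\theta(B_j)$. For $\osp$ the polynomial $\theta$ is even.
\end{lem}

\begin{proof}
Let $q(u)=-u\,\xi(u)^2$. Then $\theta_0(u)=q(u-1)-q(u)$ is congruent to $\xi(u)^2$ modulo $p$. By Proposition \ref{prop:PP}, the coefficient of $u^{-1}$ in $q(u)Z'(u)/Z(u)$ acts by the sum of $\theta_0$ over the zeros of $P_\lambda$ minus the sum over its poles. For $\osp$, subtract a constant and divide by $2$, which replaces $\theta_0$ by its even part. Finally add $p\kappa$ times the quadratic Casimir element, and a constant.
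\end{proof}

Let $h_i,h_j'\in\h$ act on the weight $\mu$ by $(\mu,\varepsilon_i)$ and $(\mu,\delta_j)$, and let $e_\alpha$ be a root vector over $\OO$ for each even root $\alpha$.

\begin{lem}\label{lem:pcenter}
There are $k_\alpha\in\OO$ such that, with $\Xi=\sum_{\alpha\in\Delta_{\bar0}(\n)}k_\alpha e_{-\alpha}^pe_\alpha^p$,
\[
C\equiv\Xi+\sum_i\xi(h_i)^2-\sum_j\xi(h_j')^2\pmod{pU(\g_\OO)} .
\]
\end{lem}

\begin{proof}
Work over $\kk$. The map $y\mapsto y^p-y^{[p]}$ on $\g_{\bar0}$ is $p$-semilinear and $G_0$-equivariant, and its values are central in $U(\g)$. Apply it to both factors of the component of $\Omega$ in $\g_{\bar0}\otimes\g_{\bar0}$ and multiply. This gives a central $G_0$-invariant element of the form displayed on the right. It has the same Harish-Chandra image as $C$, since $\xi(u+t)=\xi(u)$ for $t\in\F_p$.

It remains to see that the Harish-Chandra projection is injective on central $G_0$-invariant elements. Passing to symbols, let $H\neq0$ be a polynomial function on $\g$ which is invariant under $G_0$ and $\g$, and suppose that $H|_\h=0$. Let $H_j$ be its nonzero component of lowest degree $j$ in the odd variables. Since $G_0\cdot\h$ is dense in $\g_{\bar0}$, we have $H_j(h,\cdot)\ne0$ for some $h\in\h$ on which no root vanishes, and so $j>0$. By invariance, the derivative of $H_j(h,\cdot)$ along $[y,h]$ is zero for every $y\in\g_{\bar1}$. These vectors span $\g_{\bar1}$, a contradiction.
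\end{proof}

For $a\in\Z_{(p)}$, both $\theta(a)$ and $\theta'(a)$ are divisible by $p$. We define
\[
\varphi(a)=\theta'(a)/p\bmod p\;=\;-2\,\frac{a^p-a}{p}+\theta_1'(a)+2\kappa a\ \in\kk .
\]
For $a,a',j\in\Z_{(p)}$ we have
\begin{equation}\label{eq:phi}
\varphi(a+pj)=\varphi(a)+2j,\qquad \varphi(a)-\varphi(a')\notin\F_p\quad\text{if }a\not\equiv a'\pmod p .
\end{equation}
In particular, $\varphi(a)=\varphi(a')$ if and only if $a\equiv a'\pmod{p^2}$.

\subsection{Division by $p$}

We need the central element together with a first order deformation. Let $z$ be a variable with $z^2=0$, and let $v$ be either some $\beta_i$ or an unpaired basis vector. Consider the algebra
\[
\dot U=\bigoplus_{\mu\in\Lambda}U(\g_{\OO[z]})1_\mu ,
\]
where the $1_\mu$ are the usual weight idempotents and $\h$ acts on $1_\mu$ by $\mu+zv$. It is free over $\OO[z]$. Let $\dot U_0$ be its quotient by $p$ and by all $e_\alpha^p$ with $\alpha$ even. At $z=0$, modules over $\dot U_0$ are the $\Lambda$-graded restricted modules.

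On $1_\mu$, each of $\xi(h_i)$ and $\xi(h_j')$ acts by an element of $p\OO+z\OO$, whose square is divisible by $p$. By Lemma \ref{lem:pcenter}, the formula
\[
c=(C-\Xi)/p
\]
therefore defines an element of $1_\mu\dot U1_\mu$ for every $\mu$.

\begin{lem}\label{lem:central}
The element $c$ is central in $\dot U_0$, and $\sigma(c)=c$.
\end{lem}

\begin{proof}
For $y\in\g_\OO$ we have $[y,e_\alpha^p]\in pU(\g_\OO)$. Hence $[y,c]=-[y,\Xi]/p$ lies in the ideal generated by the elements $e_{\pm\alpha}^p$. The involution $\sigma$ visibly fixes $\Xi$. It fixes $C$ because it preserves Harish-Chandra images.
\end{proof}

On vectors killed by $\n$, the element $c$ acts by its projection $c_\lv$ to the corresponding algebra $\dot U_0(\lv)$. Since $v$ is orthogonal to $S$, this algebra is the trivial deformation over $\kk[z]$ of its value at $z=0$. So we may write $c_\lv=c^0+zc^1$, with $c^0$ and $c^1$ central.

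\begin{prop}\label{prop:levi}
\begin{enumerate}
\item On a matched weight $\mu$,
\begin{equation}\label{eq:c0}
c^0=\mathrm{const}+\sum_{i=1}^r\bigl(\varphi(a_i(\mu))\,e_if_i+\varphi(a_i(\mu)+1)\,f_ie_i\bigr),
\end{equation}
where the constant depends only on $\mu$ modulo $\Z S$.
\item On a simple graded $\lv$-module of highest weight $\mu$, the element $c^1$ acts by
\[
\psi_v(\mu)=\begin{cases}\varphi(a_i(\mu))-\varphi(b_i(\mu))&\text{if }v=\beta_i,\\ \varphi((\mu+\rho',v))&\text{if $v$ is unpaired.}\end{cases}
\]
\item If $\nu$ is matched, then $\psi_v$ is constant on $\nu+\Z S$. If moreover $\mu-\nu\notin p^2\Lambda+\Z S$, then $\psi_v(\mu)\ne\psi_v(\nu)$ for some choice of $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Xi\in U(\g_\OO)\n$, we have $c_\lv=C_\lv/p$, where $C_\lv$ is the projection of $C$ to $U(\lv_\OO)$. Put $\Theta(a,b)=(\theta(a)-\theta(b))/(a-b)$. Then
\[
C_\lv=\sum_{i=1}^r\bigl(e_if_i\,\Theta(a_i,b_i)+f_ie_i\,\Theta(a_i+1,b_i+1)\bigr)+\sum_{w\text{ unpaired}}(w,w)\,\theta((\mu+\rho',w)),
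\]
where $a_i$, $b_i$ and the last sum are regarded as functions of the weight $\mu$. Indeed, both sides act on the Verma modules of $\lv$ by the scalar of Lemma \ref{lem:lift}, and these modules are jointly faithful in characteristic zero.

If $b=a-pj$, Taylor's formula gives $\Theta(a,b)/p\equiv\varphi(a)-j$, because $\theta''(a)/2\equiv1\pmod p$. On a matched weight $e_if_i+f_ie_i$ vanishes modulo $p$, so the term $-j$ contributes nothing. This proves (1). For (2), evaluate the scalar of Lemma \ref{lem:lift} at $\mu+zv$, divide by $p$, and take the coefficient of $z$.

By (\ref{eq:phi}), a matched $\nu$ has $\psi_{\beta_i}(\nu)=2(\nu,\beta_i)/p\in\F_p$, which gives the first claim of (3). The pairings with the $N-r$ possible vectors $v$ identify $\Lambda/\Z S$ with $\Z^{N-r}$. So under the second hypothesis, $(\mu-\nu,v)\not\equiv0\pmod{p^2}$ for some $v$. If $v$ is unpaired, we conclude by (\ref{eq:phi}). If $v=\beta_i$, then either $p\nmid(\mu,\beta_i)$ and $\psi_v(\mu)\notin\F_p$, or $\psi_v(\mu)=2(\mu,\beta_i)/p\neq\psi_v(\nu)$.
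\end{proof}

From now on $z=0$ unless stated otherwise. The element $c$ acts on $L$ by a scalar. We subtract this scalar from $c$ and from $c^0$, so that $cL=0$.

\section{From $L$ to the Levi subalgebra}

\subsection{A weight of odd multiplicity}

For $\osp$, change the signs of the basis vectors so that $\zeta$ is positive on them. In either case $\zeta$ takes $N-r$ values $\zeta_1>\dots>\zeta_{N-r}$ on the basis. Let $\pi_j(\mu)$ be the sum of the coefficients of $\mu$ at the basis vectors with $\zeta\ge\zeta_j$. The map $\pi=(\pi_j)\colon\Lambda\to\Z^{N-r}$ is onto, with kernel $\Z S$. We order $\Z^{N-r}$ componentwise, so that $\pi(\gamma)>0$ for every root $\gamma$ of $\n$. We say that $\mu$ lies \emph{over} $\pi(\mu)$. Let $\tau^+$ be the componentwise maximum of $\pi$ on the weights of $L$.

If $\varpi$ is some $\pi_j$ or a single coordinate, then
\begin{equation}\label{eq:width}
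\sum_{\gamma\in\Delta^+}|\varpi(\gamma)|\le p_0 .
\end{equation}
Indeed, if $\varpi$ involves $l$ coordinates, the sum is $l(N-l)$ for $\gl$ and at most $l(2N-l+2)$ for $\osp$.

Consider the series
\[
\sum_\nu d_\nu e^\nu=\ch L\,/\ch U_0(\n^-),
\]
expanded in the exponentials $e^{-\gamma}$, $\gamma\in\Delta(\n)$. The next lemma is the only place where the bound on $p$ is used.

\begin{lem}\label{lem:tau}
Suppose that $p>p_0$. There is a matched weight $\nu^\circ$ with the following properties, where $\tau=\pi(\nu^\circ)$ and $a_i^\circ=a_i(\nu^\circ)$.
\begin{enumerate}
\item All entries of $\tau^+-\tau$ lie in $[0,p^2)$.
\item The integer $d_{\nu^\circ}$ is odd. If $\nu\ne\nu^\circ$ lies over $\tau$ and $d_\nu$ is odd, then $-p^2<a_i(\nu)-a_i^\circ<0$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a Laurent polynomial
\[
\Phi=\sum_\nu\Phi_\nu e^\nu=\ch L\prod_{\alpha\in\Delta_{\bar0}(\n)}(1-e^{-\alpha})\prod_{\beta\in\Delta_{\bar1}(\n)}\bigl(1-e^{-\beta}+\dots+e^{-(p-1)\beta}\bigr).
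\]
By the PBW theorem,
\begin{equation}\label{eq:series}
\sum_\nu d_\nu e^\nu\equiv\Phi\Big/\prod_{\gamma\in\Delta(\n)}(1-e^{-p\gamma})\pmod 2 .
\end{equation}
By (\ref{eq:weights}), the support of $\Phi$ and the weights of $L$ lie in one translate of $\sum_{\gamma\in\Delta^+}[0,p]\gamma$. By (\ref{eq:width}), each $\pi_j$ and each $a_i$ varies on this set by at most $p\,p_0<p^2$.

With respect to $\Delta^+$, the leading term of $\Phi$ is $\pm e^{\nu_0}$, where
\[
\nu_0=\lambda-\sum\alpha-(p-1)\sum\beta
\]
and the sums run over the even and the odd roots of $\n$ that are not in $\Delta^+$. Since $\rho'-\rho=\sum\alpha-\sum\beta$, we have $\nu_0+\rho'\equiv\lambda+\rho$ modulo $p\Lambda$. Thus $\nu_0$ is matched.

Let $\tau$ be a maximal element among the $\pi(\nu)$ with $\nu$ matched and $\Phi_\nu$ odd. Adding an element of $p\Lambda$ to a matched weight keeps it matched. So (\ref{eq:series}) gives $d_\nu\equiv\Phi_\nu\pmod 2$ for all $\nu$ over $\tau$. Among the weights over $\tau$ with $\Phi_\nu$ odd, choose $\nu^\circ$ with $\sum_ia_i(\nu^\circ)$ maximal. A weight over $\tau$ is determined by its coordinates $a_i$, and both properties follow. (We have $\tau\le\tau^+$ because every weight in the support of $\Phi$ is a weight of $L$ minus a sum of roots of $\n$.)
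\end{proof}

We assume from now on that $p>p_0$, and we fix $\nu^\circ$ and $\tau$ as in the lemma.

\subsection{Truncated algebras}

Let $\Pi=\{\mu\in\Lambda\mid\tau\le\pi(\mu)\le\tau^+\}$. Let $\dot U_0'$ be the quotient of $\dot U_0$ by the idempotents $1_\mu$ with $\pi(\mu)\not\le\tau^+$, and put
\[
A=\bigoplus_{\mu,\nu\in\Pi}1_\nu\dot U_0'1_\mu,\qquad B=A/(1_\mu:\pi(\mu)\ne\tau).
\]
A $\dot U_0'$-module gives an $A$-module if we keep only its weights in $\Pi$, and we denote the two by the same letter. This applies to $L$. It also applies to the module $\Ind E$ induced from $\lv\oplus\n$, where $E$ is a simple graded $\lv$-module with weights in $\Pi$.

By the PBW theorem, $B=\bigoplus_{\pi(\mu)=\tau}\dot U_0(\lv)1_\mu$, and the image of $c$ in $B$ is $c^0$. Each $\dot U_0'1_\mu$ is induced from a finite dimensional module over $\lv\oplus\n$, so it is free over $U_0(\n^-)$.

Let $I$ be the augmentation ideal of $U_0(\n^-)$. For an $A$-module $Y$, the part over $\tau$ of the bar complex,
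\begin{equation}\label{eq:bar}
\cdots\to(I\otimes I\otimes Y)_\tau\to(I\otimes Y)_\tau\to Y_\tau ,
\end{equation}
is a bounded complex of $B$-modules. It is exact in $Y$, its zeroth homology is $B\otimes_AY$, and its higher homology vanishes on the projectives $A1_\mu$. So it represents $B\otimes^{\mathbb L}_AY$. In particular,
\begin{equation}\label{eq:tor}
B\otimes_A^{\mathbb L}Y=Y\ \text{ for a $B$-module }Y,\qquad B\otimes^{\mathbb L}_A\Ind E=0\ \text{ if $E$ does not lie over }\tau .
\end{equation}
The Euler characteristic of $B\otimes^{\mathbb L}_AL$ in weight $\nu$ is $d_\nu$.

\subsection{Keeping track of the action of $c$}

Let $A_c=A\oplus A\eta$ be the differential graded (dg) algebra in which $\eta$ has degree $-1$, commutes with $A$, and satisfies $\eta^2=0$ and $d\eta=c$. A dg module over $A_c$ is a complex $(Y,d)$ of $A$-modules with an $A$-linear map $\eta$ of degree $-1$ such that
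\[
\eta^2=0,\qquad d\eta+\eta d=c .
\]
Any $A$-module killed by $c$ is an example, with $\eta=0$. Define $B_c$ in the same way.

Let $\mathcal D(A_c)$ be the derived category of dg modules with finite dimensional total cohomology, and likewise $\mathcal D(B_c)$. Every object has a semifree resolution which is bounded above, has finite dimensional terms, and is built from shifts of the modules $A_c1_\mu$. Truncating such resolutions far to the left shows that $\mathcal D(A_c)$ is the localization of the category of finite dimensional dg modules at the quasi-isomorphisms. The same holds for $B_c$. The duality $\vee$ acts on both categories, by reversing degrees and transposing $d$ and $\eta$.

Restriction $\mathcal D(B_c)\to\mathcal D(A_c)$ commutes with $\vee$ and has a left adjoint
\[
i^*=B_c\otimes^{\mathbb L}_{A_c}(-).
\]
A semifree resolution over $A_c$ is a projective resolution over $A$, so the underlying complex of $i^*Y$ is $B\otimes^{\mathbb L}_AY$. By (\ref{eq:tor}) the counit is an isomorphism. Thus restriction is fully faithful, and we omit it from the notation.

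Let $\mathcal E$ be the set of simple graded $\lv$-modules which have weights in $\Pi$, do not lie over $\tau$, and are killed by $c^0$. For $E\in\mathcal E$, both $\Ind E$ and its dual are killed by $c$.

\begin{prop}\label{prop:form}
Let $M=i^*L$. There is a morphism $g\colon M^\vee\to M$ in $\mathcal D(B_c)$ such that $g^\vee=g$, and whose cone lies in the triangulated subcategory generated by the objects $i^*((\Ind E)^\vee)$, $E\in\mathcal E$.
\end{prop}

\begin{proof}
The category $\mathcal D(A_c)$ is generated by the simple $A$-modules killed by $c$. Each of these is a quotient of some $\Ind E$ killed by $c$, and the kernel has its weights strictly below those of $E$ under $\pi$. Since $\pi(\Pi)$ is finite, $\mathcal D(A_c)$ is generated by these modules $\Ind E$.

If $E$ lies over $\tau$, then $\Ind E=E$ as an $A$-module, and the unit $\Ind E\to i^*\Ind E$ is an isomorphism. Otherwise $E\in\mathcal E$ and $i^*\Ind E=0$. Hence, for every object $Y$, the fiber of the unit $Y\to i^*Y$ lies in the subcategory generated by the $\Ind E$ with $E\in\mathcal E$.

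Let $K\to L\xrightarrow{\ \iota\ }M$ be this triangle for $Y=L$. Identify $L^\vee$ with $L$ by the contravariant form, and put $g=\iota\circ\iota^\vee$. By full faithfulness, $g$ is a morphism of $\mathcal D(B_c)$, and it is symmetric because the form is. Since $i^*(\iota)$ is an isomorphism, the cone of $g$ is isomorphic to that of $i^*(\iota^\vee)$, which is $i^*(K^\vee)$.
\end{proof}

The constant in (\ref{eq:c0}) is zero on the weights over $\tau$. Indeed, the sum in (\ref{eq:c0}) is nilpotent in $B$, while $c^0$ kills the cohomology of $M$, which is nonzero because $d_{\nu^\circ}\neq0$.

\section{Proof of the nonvanishing}\label{sec:parity}

\subsection{A family of differentials}

Let $R=\kk[[y_1,\dots,y_r]]$, with maximal ideal $\m$, and put $s_i=\varphi(a_i^\circ)+y_i^2$. For $a\in a_i^\circ+\Z$ we choose a square root $w_i(a)\in R$ of $s_i-\varphi(a)$ as follows. If $a\equiv a_i^\circ\pmod{p^2}$, we take $w_i(a)=y_i$. Otherwise $s_i-\varphi(a)$ is a unit by (\ref{eq:phi}), and we take a square root in $\kk[[y_i^2]]$.

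Let $Y$ be a finite dimensional dg module over $B_c$. On $Y\otimes R$, define operators $\tilde e_i$ and $\tilde f_i$ whose values on a vector of weight $\nu$ are
\[
\tilde e_i=w_i(a_i(\nu)+1)\,e_i,\qquad \tilde f_i=w_i(a_i(\nu))\,f_i .
\]
They square to zero, and those with different indices anticommute. Since $e_if_i+f_ie_i=0$ in $B$, formula (\ref{eq:c0}) gives $\bigl(\sum_i(\tilde e_i+\tilde f_i)\bigr)^2=-c^0$. Therefore
\begin{equation}\label{eq:Q}
Q=d+\eta+(-1)^{\deg}\sum_{i=1}^r(\tilde e_i+\tilde f_i)
\end{equation}
satisfies $Q^2=0$, where $\deg$ is the cohomological degree. We put $F(Y)=(Y\otimes R,Q)$. It is a complex for the $\Z/2$-grading given by $\deg+\sum_i(a_i-a_i^\circ)$.

Let $\Gamma=\{\pm1\}^r$ act on $R$ by changing the signs of the $y_i$. Let it act on the weight space $Y_\nu$ by the character $\chi_\nu$ whose value on the $i$-th generator is
\[
(-1)^{\lfloor(a_i(\nu)-a_i^\circ)/p^2\rfloor}.
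\]
This sign changes along $\tilde e_i$ or $\tilde f_i$ exactly when the coefficient is $y_i$. Hence $Q$ commutes with $\Gamma$.

The functor $F$ commutes with cones, and $F(Y^\vee)$ is the $R$-dual $F(Y)^*$ with the transposed differential. The operator $Q-d$ does not raise the cohomological degree. So if $Y$ is acyclic, then $F(Y)/\m$ is acyclic, as one sees by removing the top component of a cycle repeatedly. Consequently $F$ sends quasi-isomorphisms to $\Gamma$-equivariant homotopy equivalences. It descends to a functor from $\mathcal D(B_c)$ to the homotopy category of equivariant complexes, compatible with duality.

\begin{lem}\label{lem:kill}
For every $E\in\mathcal E$, the complex $F\bigl(i^*((\Ind E)^\vee)\bigr)/\m$ is acyclic.
\end{lem}

\begin{proof}
Let $\mu$ be the highest weight of $E$. By Lemma \ref{lem:tau}(1), the nonzero vector $\pi(\mu)-\tau$ is not divisible by $p^2$. By Proposition \ref{prop:levi}(3), we can choose $v$ with $\psi_v(\mu)\ne\psi_v(\nu^\circ)$.

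Now repeat the constructions of the previous section over $\kk[z]$, for this $v$. The algebra $A$ deforms to an algebra which is free over $\kk[z]$, and $B$ deforms to $B[z]$. The $\kk[z]$-dual of $\Ind(E[z])$ is a free deformation of $(\Ind E)^\vee$. By Proposition \ref{prop:levi}(2) and Lemma \ref{lem:central}, it is killed by $c-z\psi_v(\mu)$. Resolve it over the dg algebra in which $d\eta=c-z\psi_v(\mu)$, and tensor the resolution with $B[z]$.

This gives a complex of free $\kk[z]$-modules whose reduction at $z=0$ represents $i^*((\Ind E)^\vee)$. The reduction is exact far to the left, and hence so is the complex itself. Truncating there keeps the terms free, since $\mathrm{Tor}_1^{\kk[z]}(-,\kk)$ of the new last term is a cohomology group of the reduction. We obtain a finite dimensional complex $Y_z$ of $B[z]$-modules, free over $\kk[z]$, with
\[
d\eta+\eta d=c^0+zT,\qquad T=c^1-\psi_v(\mu).
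\]
The element $T$ is central in $B$. It acts on every simple $B$-module by $\psi_v(\nu^\circ)-\psi_v(\mu)\ne0$, so it is invertible on $Y=Y_z/zY_z$.

Define $Q$ on $Y_z$ by (\ref{eq:Q}), with all $y_i=0$. Then $Q^2=zT$. Let $w$ be a cycle of $Y$ and $\hat w$ a lift of it. Write $Q\hat w=zw'$. Then $zQw'=zT\hat w$, so $Tw$ is a boundary in $Y$. Thus the invertible chain map $T$ is zero on the cohomology of $(Y,Q)$, and this cohomology vanishes.
\end{proof}

\begin{lem}\label{lem:generic}
Let $x=x_1+\dots+x_r$ with $x_i\in\{e_i,f_i\}$. If $L_x=0$, then $F(M)\otimes_R\operatorname{Frac}R$ is acyclic.
\end{lem}

\begin{proof}
The part of $L$ over any element of $\Z^{N-r}$ is a direct summand of $L$ as an $\lv$-module, so $x$ is exact on it. Hence $x$ is exact on each term of the complex (\ref{eq:bar}) for $Y=L$, and the total differential $d+(-1)^{\deg}x$ is exact on that complex. This property depends only on the isomorphism class in the bounded derived category of $B$. So $d+(-1)^{\deg}x$ is exact on a finite dimensional model of $M$.

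Over $\operatorname{Frac}R$, a rescaling of the weight spaces conjugates $Q$ into
\[
Q(s)=d+\eta+(-1)^{\deg}\sum_i\bigl(e_i+f_i\,(s_i-\varphi(a_i))\bigr).
\]
The $s_i$ are algebraically independent over $\kk$, and exactness is an open condition. So it suffices to prove exactness for one specialization of $s$. Take all $s_i=t^{-1}$ in $\kk(t)$. Multiply $Q(s)$ by $t$, conjugate by $t^{-\deg}$, and conjugate by $t^{-(a_i-a_i^\circ)}$ for each $i$ with $x_i=e_i$. The result is
\[
d+t^2\eta+(-1)^{\deg}\Bigl(\sum_{x_i=e_i}\bigl(e_i+tf_i(1-t\varphi(a_i))\bigr)+\sum_{x_i=f_i}\bigl(te_i+f_i(1-t\varphi(a_i))\bigr)\Bigr).
\]
At $t=0$ this is $d+(-1)^{\deg}x$, so it is exact over $\kk(t)$.
\end{proof}

\subsection{A parity lemma}

An example shows why we need both the duality and the action of $c$.

\begin{example}
Take $\g=\lv=\gl(1|1)$. The two dimensional Kac module with coordinates $a^\circ$ and $a^\circ-1$ is killed by $c^0$, and $f$ is exact on it. Each of the two characters of $\Gamma$ occurs in it once, but it is not self-dual. The four dimensional projective module with coordinates $a^\circ+1,a^\circ,a^\circ,a^\circ-1$ is self-dual, and both $e$ and $f$ are exact on it. The characters of $\Gamma$ occur in it three times and once. Here $c^0$ acts by the nonzero operator $(\varphi(a^\circ)-\varphi(a^\circ+1))ef$ on the middle weight space, so $Q$ is not a differential.
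\end{example}

\begin{lem}\label{lem:parity}
Let $(W,Q)$ be a $\Gamma$-equivariant $\Z/2$-graded complex of free $R$-modules of finite rank. Let $g\colon W^*\to W$ be an even equivariant chain map which is a quasi-isomorphism modulo $\m$ and is equivariantly homotopic to its transpose. If $W\otimes_R\operatorname{Frac}R$ is acyclic, then every $\Gamma$-isotypic component of $W/\m W$ has even dimension.
\end{lem}

\begin{proof}
Averaging $g$ with its transpose, we may assume that it is symmetric. Since $R$ is local and $|\Gamma|$ is invertible, $W$ is the direct sum of an equivariant complex with $Q\equiv0$ modulo $\m$ and of complexes $R\otimes\chi\xrightarrow{\ 1\ }R\otimes\chi$. The latter contribute even dimensions, so we may discard them. Then $g$ is an isomorphism modulo $\m$, and hence an isomorphism. It defines a unimodular, symmetric, $\Gamma$-equivariant form on $W$ for which $Q$ is self-adjoint.

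Over $\operatorname{Frac}R$ we have $\im Q=\ker Q=(\im Q)^\perp$. So $\im Q$ is a $\Gamma$-stable isotropic subspace of half the dimension. Intersect it with the lattice $W\otimes R_{(y_r)}$ over the discrete valuation ring $R_{(y_r)}$, and reduce modulo $y_r$. This gives a $\Gamma$-stable isotropic subspace of half the dimension over $\operatorname{Frac}\kk[[y_1,\dots,y_{r-1}]]$. After $r$ such steps we have one in $W/\m W$.

The isotypic components of $W/\m W$ are mutually orthogonal, so the form is nondegenerate on each. Our subspace is the sum of its intersections with them, and each intersection has at most half the dimension of the component. So each has exactly half.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:upper}, we only need to show that $\X_r\subset\X_L$. This is clear for $r=0$. Let $r\ge1$. The set $\X_L$ is closed and $G_0$-stable, and the torus of $G_0$ rescales the root vectors attached to $S$ independently. By Lemma \ref{lem:orbits}, it is therefore enough to prove that $L_x\ne0$ for every $x=x_1+\dots+x_r$ with $x_i\in\{e_i,f_i\}$.

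Suppose that $L_x=0$, and take a finite dimensional model of $M=i^*L$. By Proposition \ref{prop:form} and Lemma \ref{lem:kill}, the map $F(g)\colon F(M)^*\to F(M)$ is a quasi-isomorphism modulo $\m$, and it is homotopic to its transpose. By Lemma \ref{lem:generic}, $F(M)$ is generically acyclic. Lemma \ref{lem:parity} now shows that the $\Gamma$-invariant part of $F(M)/\m=M$ has even dimension. Since $\dim M_\nu\equiv d_\nu\pmod 2$, this says that
\[
\sum_{\pi(\nu)=\tau,\ \chi_\nu=1}d_\nu\equiv0\pmod 2 .
\]
We have $\chi_{\nu^\circ}=1$, and $d_{\nu^\circ}$ is odd. By Lemma \ref{lem:tau}(2), any other $\nu$ over $\tau$ with $d_\nu$ odd has $\lfloor(a_i(\nu)-a_i^\circ)/p^2\rfloor=-1$ for some $i$, so that $\chi_\nu\neq1$. Hence the sum is odd, which is a contradiction.
\end{proof}

\section{Supergroups, cohomology and superdimension}

\subsection{Simple modules of supergroups}

Let $G$ be $GL(m|n)$ or $SOSp(\ell|2n)$, with even subgroup $G_0$.

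\begin{cor}\label{cor:group}
Let $p>p_0$, and let $L$ be a simple $G$-module whose highest weight $\lambda$ has atypicality $r$ modulo $p$. Then $\X_L=\X_r$.
\end{cor}

\begin{proof}
The $U_0(\g)$-socle of $L$ is stable under $G_0$ and $\g$, so it is all of $L$. Thus $L$ is a direct sum of simple restricted modules $L(\mu)$. The coefficients of $Z(u)$ commute with $G$, so $Z(u)$ acts on $L$ by $P_\lambda(u+1)/P_\lambda(u)$. Hence $P_\mu=P_\lambda$ for every summand, all summands have atypicality $r$, and Theorem \ref{thm:main} applies to each.
\end{proof}

\subsection{Support varieties}

For a finite dimensional $\g$-module $L$, the space $\Ext^\bullet_{U(\g)}(L,L)$ is finitely generated over $H^\bullet(\g,\kk)$. Drupieski and Kujawa \cite{DK} proved that its support is homeomorphic to $\X_L$, through a Frobenius twist. They also proved that $\X_L=\{0\}$ if and only if $L$ has finite projective dimension over $U(\g)$.

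\begin{cor}\label{cor:ext}
Let $p>p_0$, and let $L$ be a simple restricted $\g$-module or a simple $G$-module, of atypicality $r$. The cohomological support variety of $L$ over $U(\g)$ is $\X_r$. In particular, $L$ has finite projective dimension if and only if $r=0$. The least $d\geq0$ with $\dim\Ext^j_{U(\g)}(L,L)=O(j^{d-1})$ is
\[
r(m+n-r)\quad\text{for }\gl(m|n),\qquad r(\ell+2n-2r)\quad\text{for }\osp(\ell|2n).
\]
\end{cor}

\begin{proof}
It remains to compute $\dim\X_r$. For $\gl$, the orbit with ranks $r_1$ and $r_2$ has dimension $r_1(m+n-r_1)+r_2(m+n-2r_1-r_2)$, which is $s(m+n-s)$ for $s=r_1+r_2$. For $\osp$, an element of rank $s$ consists of two isotropic $s$-planes and a nondegenerate tensor in their product. These depend on
\[
\Bigl(s(\ell-s)-\tbinom{s+1}2\Bigr)+\Bigl(s(2n-s)-\tbinom s2\Bigr)+s^2=s(\ell+2n-2s)
\]
parameters. Both expressions increase with $s$ for $s\le\min(m,n)$.
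\end{proof}

\subsection{The superdimension}

If the superdimension of $L$ is a nonzero integer, then $L_x\ne0$ for all $x\in\X$. By Proposition \ref{prop:upper}, a simple module with this property has maximal atypicality, for every odd $p$. Over $\mathbb C$ the converse holds \cite{Se}. It does not hold in every odd characteristic.

\begin{example}\label{ex:sdim}
Let $p=3$ and $\g=\gl(4|2)$. Let $L$ be the quotient of the supersymmetric power $S^3V$ by the span of the cubes of the even vectors. It has a basis of monomials, whose weights are distinct modulo $3$, and any two of them are joined by a chain of root vectors acting with nonzero coefficients. So $L$ is simple. Its highest weight is $2\varepsilon_1+\varepsilon_2$, for which
\[
(A_1,A_2,A_3,A_4)=\bigl(\tfrac52,\tfrac12,-\tfrac32,-\tfrac52\bigr),\qquad (B_1,B_2)=\bigl(-\tfrac52,-\tfrac32\bigr).
\]
The atypicality is therefore $2$, which is maximal. There are $16$, $20$ and $4$ basis monomials with zero, one and two odd factors, so the superdimension of $L$ is $0$.
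\end{example}

\end{document}
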